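\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Two-sided error bounds for approximation by scattered shifts of a fundamental solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be a fundamental solution of a homogeneous elliptic operator $T$ of order $\kappa$ on $\Rd$, for instance a surface spline. DeVore and Ron bounded the error of approximation by shifts of $\phi$ both for prescribed and for free centers. We strengthen both results. For free centers we determine the error of best $N$-term approximation in $L_p$, $0<p\le\infty$, for each individual function, up to constant factors in the error and in $N$. The answer is given by local distances to solutions of $Tu=0$ on disjoint spherical shells. It follows that, for $1\le p<\infty$ and $1/\tau=1/p+s/d$, the rate $N^{-s/d}$ holds on the unit ball of the Triebel--Lizorkin space $F^s_{\tau,q}$ exactly when $s<\kappa$, or $s=\kappa$ and $q\le2$. This disproves the conjecture that $q=(1+s/d)^{-1}$ is best possible. For prescribed centers we prove error bounds of full order in terms of a strictly local density.

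\medskip\noindent
{\bf AMS subject classification:} 41A25, 41A27, 41A30, 41A46, 42B35

\noindent
{\bf Key Words:} nonlinear approximation, surface splines, radial basis functions, scattered centers, inverse theorems, saturation
\end{abstract}

\section{Introduction}

Linear combinations of the shifts $\phi(\cdot-\xi)$, $\xi\in\Xi\subset\Rd$, of one function are a standard tool for fitting multivariate data. A common choice for $\phi$ is a surface spline, that is, a fundamental solution of a power of the Laplacian. No fitting procedure can do better than the distance from the target $f$ to the span $S_\Xi(\phi)$ of these shifts, and that distance is our subject. We allow $\phi$ to be a fundamental solution of any homogeneous elliptic operator $T$ with constant coefficients, and write $\kappa$ for its order.

DeVore and Ron \cite{DR} studied two versions of the problem. In the first, $\Xi$ is given. For functions of smoothness $s\le\kappa$ they obtained errors of local size $H(x)^s$, where $H$ is a majorant of the spacing of $\Xi$ that has polynomial tails. A gap in $\Xi$ is thus felt at every distance. Hangelbroek \cite{Ha} recast this as a growth condition on the spacing. The power function estimates of \cite{WS} are strictly local, but of lower order.

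In the second version the centers are free. Let $\sigma_N(f)_p$ be the error of best $L_p$-approximation by $N$ shifts. Theorem 6.2 of \cite{DR} states that
\begin{equation}\label{old}
\sigma_N(f)_p\le CN^{-s/d}\|f\|_{F^s_{\tau,q}},\qquad \frac1\tau=\frac1p+\frac sd,
\end{equation}
for $1\le p<\infty$, $0<s\le\kappa$ and $q=(1+s/d)^{-1}$. The authors asked whether $q=\tau$ is allowed, as it is for wavelets \cite{DJP}, and conjectured that their value of $q$ is optimal. Their method was carried over, with the same $q$, to Gaussians \cite{HR} and to other families of kernels \cite{HL}. Kyriazis and Petrushev \cite{KP} reached $q=\tau$ for dilates and translates of a smooth generator; see \cite{IP} for related results on harmonic functions in a ball. The construction in \cite{KP} needs more than $s$ continuous derivatives, so it could be applied here only for $s<\kappa-d$. For the kernels, all of these results are upper bounds. Converse results usually rest on Bernstein inequalities, which may fail for redundant dictionaries \cite{Ni}.

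Our main result, Theorem \ref{main}, replaces \eqref{old} by a two-sided estimate that assumes no smoothness. Let $\omega_N(f)$ be the supremum of the numbers $\delta$ for which there are $N$ disjoint spherical shells, on each of which $f$ is at $L_p$-distance at least $\delta$ from the solutions of $Tu=0$. Then, for all $N$ and $0<p\le\infty$,
\begin{equation}\label{new}
N^{1/p}\omega_{2N}(f)\le\sigma_N(f)_p\le CN^{1/p}\omega_{\lceil cN\rceil}(f).
\end{equation}
This characterizes every power rate of approximation, including the saturation rate $N^{-\kappa/d}$. We deduce that \eqref{old} holds for every $q\le\infty$ when $s<\kappa$, and exactly for $q\le2$ when $s=\kappa$. The same is true for $p=\infty$ if $s\ge d$. For prescribed centers, we replace $H$ by a smaller density on which a gap of radius $r$ has no effect beyond distance $Cr$.

Both theorems come from one iteration. We glue local solutions together, and replace the resulting source term by point masses with the same low order moments. The errors so created have tails, but the tails solve $Tu=0$. They are therefore invisible to the local errors, which contract when the step is repeated. Localization and moment matching go back to Vitushkin \cite{Vi}; see \cite{Ma} for elliptic equations. Moment matching also underlies \cite{DR}. Balancing local errors is classical for free-knot splines \cite[Ch.~12]{DL}, and ring-shaped cells are used for piecewise polynomials in \cite{CDPX,Br}.

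The hypotheses are stated in \S\ref{setting}, and the basic step is described in \S\ref{step}. Prescribed centers are treated in \S\ref{linear} and free centers in \S\ref{nonlinear}. The consequences for smoothness spaces are derived in \S\ref{smooth}. As in \cite{DR}, the error is measured on all of $\Rd$. We do not treat bounded domains or kernels of fractional order.

\section{The setting}\label{setting}

Fix $0<p\le\infty$. Functions may be complex valued, and $B(x,\rho)$ denotes an open ball. We make two assumptions on $\phi$ throughout.

\medskip\noindent
{\bf B1:} {\it $\phi$ is a tempered fundamental solution of a homogeneous elliptic differential operator $T$ of order $\kappa\ge1$ with constant coefficients.}

\medskip\noindent
{\bf B2:} {\it $\phi$ is locally in $L_p$.}

\medskip
By \cite[Theorem 7.1.20]{Ho}, and because tempered solutions of $Tu=0$ are polynomials,
\[
\phi=\phi_0+\Pi_1\log|\cdot|+\Pi_2 .
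\]
Here $\phi_0$ is homogeneous of degree $\kappa-d$ and smooth away from $0$, $\Pi_1$ is a homogeneous polynomial of degree $\kappa-d$ (zero if $\kappa<d$), and $\Pi_2$ is a polynomial. Thus {\bf B2} holds if $\kappa>d-d/p$, and it implies $\kappa/d+1/p\ge1$. If {\bf B2} fails, no nonzero finite combination of shifts is locally in $L_p$.

Fix an integer $M>\max(\kappa-d,\deg\Pi_2)$ with $\nu:=M+d-\kappa>d+1+d/p$. Then
\begin{gather}
h^{d-\kappa}\phi(h\,\cdot)-\phi\ \text{ is a polynomial of degree $<M$ for every $h>0$},\label{scale}\\
|D^\beta\phi(x)|\le C|x|^{-\nu},\qquad |\beta|=M,\ x\ne0.\label{decay}
\end{gather}
Unless otherwise stated, constants $c,C>0$ depend only on $\phi$ and $p$.

\medskip\noindent
{\bf Remark.} The hypotheses of \cite[\S6]{DR} imply {\bf B1} and {\bf B2} for every $p$. Assumption A2 there gives $T\phi=\delta_0$. Assumption A5 provides a finite set $\Xi$ such that, for each $y$ in a cube, some function $\phi(\cdot-y)-\sum_{\xi\in\Xi}a_\xi\phi(\cdot-\xi)$ is bounded and integrable. If the symbol of $T$ vanished at a real $v\ne0$, we could apply $T$ and take Fourier transforms to get $e^{-i\lambda y\cdot v}=\sum a_\xi e^{-i\lambda\xi\cdot v}$ for all real $\lambda$. This forces $y\cdot v\in\Xi\cdot v$, which cannot hold throughout a cube. So $T$ is elliptic, and taking $y\notin\Xi$ shows that $\phi$ is locally bounded.

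\medskip
A {\it solution} in an open set $U$ is a smooth function with $Tu=0$ in $U$. A {\it potential} is a function $\phi*\mu$, where $\mu$ is a finite measure with compact support. It is a solution outside $\supp\mu$. Solutions in $B(x,\rho)$ satisfy
\begin{equation}\label{interior}
|D^\beta u(x)|\le C_\beta\,\rho^{-|\beta|-d/p}\|u\|_{L_p(B(x,\rho))}.
\end{equation}
For $p\ge1$ this is the classical interior estimate, and for $p<1$ it follows by a well-known argument. It suffices to bound $u(0)$ for a solution near the closed unit ball $B$. Let $y$ maximize $(1-|y|)^{d/p}|u(y)|$ on $B$, and put $r:=(1-|y|)/2$. Then $|u|\le2^{d/p}|u(y)|$ on $B(y,r)$, so the case $p=1$ gives $|u(y)|\le Cr^{-d}|u(y)|^{1-p}\|u\|_{L_p(B)}^p$. Hence $|u(0)|\le(2r)^{d/p}|u(y)|\le C\|u\|_{L_p(B)}$.

Our error bounds are expressed through the {\it local error}
\[
E(f,U):=\inf\{\|f-u\|_{L_p(U)}:\ u\text{ is a solution in }U\},
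\]
which increases with $U$. Fix a test function $\zeta\ge0$ with support in $B(0,1)$ and integral one. If $p\ge1$, $B=B(a,\rho)$, and $f,Tf\in L_p(B)$, then
\begin{equation}\label{ball}
c\rho^{\kappa+d/p}\Big|\int Tf(a+\rho y)\zeta(y)\,dy\Big|\le E(f,B)\le C\rho^\kappa\|Tf\|_{L_p(B)}.
\end{equation}
By scaling, it is enough to check this for the unit ball. The left inequality follows by integrating $\zeta\,T(f-u)$ by parts. For the right one, take $u:=f-\phi*(\chi_BTf)$ and apply Young's inequality.

\section{A localization scheme}\label{step}

Let $t:\Rd\to[0,\infty)$ be a $1$-Lipschitz function with finitely many zeros, possibly none. Let $\cW$ be the family of maximal closed dyadic cubes $Q$ with $20\diam Q\le\min_Qt$. These cubes tile $\{t>0\}$, and
\begin{equation}\label{whitney}
20\diam Q\le t(x)\le42\diam Q,\qquad x\in Q\in\cW.
\end{equation}
Write $x_Q$ for the center and $\ell(Q)$ for the side length of $Q$, and put
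\[
Q^*:=B(x_Q,t(x_Q)/2).
\]
Two cubes are {\it neighbors} if their balls $Q^*$ intersect. Neighbors have comparable sizes, so each cube has at most $C$ of them. As in \cite[Ch.~VI]{St1}, choose smooth functions $\theta_Q\ge0$, supported in $B(x_Q,\diam Q)$, with $\sum\theta_Q=1$ on $\{t>0\}$ and $|D^\beta\theta_Q|\le C_\beta\ell(Q)^{-|\beta|}$. By \eqref{whitney},
\begin{equation}\label{inside}
x\in\supp\theta_Q\quad\Longrightarrow\quad |x-x_Q|\le t(x)/19\ \text{ and }\ B(x,t(x)/4)\subset Q^*.
\end{equation}

A {\it local model} is a family $(u_Q)_{Q\in\cW}$, with $u_Q$ a solution in $Q^*$, that has two properties. For all large $|x_Q|$, the $u_Q$ are restrictions of one potential $\phi*\mu$. For $x_Q$ close to a zero of $t$, they are restrictions of one solution in a neighborhood of that zero. The {\it glued function}
\[
g:=\sum_{Q\in\cW}\theta_Qu_Q
\]
then extends smoothly to $\Rd$, and $Tg$ vanishes outside finitely many cubes of $\cW$. Since $g-\phi*\mu$ has compact support, it equals $\phi*(Tg-\mu)$. Therefore
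\begin{equation}\label{rep}
g=\phi*Tg.
\end{equation}
Given also $F\in L_p(\Rd)$, we put
\[
\e_Q:=\|F-u_Q\|_{L_p(Q^*)},\qquad \te_Q:=\max\{\e_{Q'}:\ Q'\text{ is a neighbor of }Q\}.
\]

\begin{prop}\label{onestep}
There is $\gamma_0>0$, depending only on $\phi$ and $p$, with the following property. Let $F$ and $g$ be as above, and let $\cA\subset\cW$ be a finite family outside whose union $Tg$ vanishes. Let $L\ge1$ be an integer, and let $\Xi$ be a locally finite set with
\begin{equation}\label{dense}
\dist(x,\Xi)\le\gamma_0\ell(Q)/L,\qquad x\in Q,
\end{equation}
for every $Q\in\cA$. Then $\|F-g\|_{L_p(Q)}\le C\te_Q$ for all $Q\in\cW$, and
\[
g=S+\sum_{Q\in\cA}e_Q,\qquad S\in S_\Xi(\phi),
\]
where $e_Q$ is the potential of a measure supported in $Q$, and
\begin{gather}
\|e_Q\|_{L_p(\Rd)}\le CL^{-\kappa}\te_Q,\label{e1}\\
|e_Q(x)|\le C\te_Q\,\ell(Q)^{\nu-d/p}|x-x_Q|^{-\nu}\quad\text{if }|x-x_Q|\ge3\diam Q.\label{e2}
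\end{gather}
\end{prop}

The proof rests on a quadrature lemma.

\begin{lemma}\label{quad}
There is $\gamma_0>0$ such that the following holds. Let $Q$ be a cube of side $\ell$ that satisfies \eqref{dense}, and let $|b|\le\chi_Q$. Then there is a measure $\mu$ on $\Xi\cap Q$ for which $e:=\phi*(b-\mu)$ satisfies
\[
\|e\|_{L_p(\Rd)}\le CL^{-\kappa}\ell^{\kappa+d/p},\qquad |e(x)|\le C\ell^{\kappa+\nu}|x-x_Q|^{-\nu}\ \text{ if }|x-x_Q|\ge3\diam Q.
\]
\end{lemma}

\begin{proof}[Proof of the lemma]
Take a tensor grid of $M^d$ points in the interior of $I_0:=[0,1]^d$. It is unisolvent for polynomials of degree $<M$ in each variable. By continuity there is $\gamma_0$ such that, if each point is moved by at most $\gamma_0$, the new points $y$ lie in $I_0$, remain unisolvent, and have Lagrange polynomials $\lambda_y$ bounded by $C$ on $I_0$. For $|b_0|\le\chi_{I_0}$, the measure
\[
\varrho:=b_0\,dx-\sum_y\Big(\int b_0\lambda_y\Big)\delta_y
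\]
has total variation at most $C$ and annihilates polynomials of degree $<M$. By Taylor's formula and \eqref{decay}, $|\phi*\varrho(x)|\le C|x|^{-\nu}$ for $|x|\ge2\sqrt d$. Together with {\bf B2}, this gives
\begin{equation}\label{amalgam}
\|\phi*\varrho\|_{L_p(j+I_0)}\le C(1+|j|)^{-\nu},\qquad j\in\mathbb Z^d.
\end{equation}

Divide $Q$ into $L^d$ cubes $I=z+hI_0$, where $h:=\ell/L$. Apply the construction to $b_0:=b(z+h\,\cdot)\chi_{I_0}$, choosing the points $y$ so that $z+hy\in\Xi$. This is possible by \eqref{dense}. We obtain a measure $\mu_I$ on $\Xi\cap I$ for which, by \eqref{scale}, the function $e_I:=\phi*(b\chi_I-\mu_I)$ satisfies
\[
e_I(z+hx)=h^\kappa(\phi*\varrho)(x).
\]
Put $\mu:=\sum_I\mu_I$. Summing the pointwise bounds for the $e_I$ gives the second estimate, because $L^dh^{\kappa+\nu}\le\ell^{\kappa+\nu}$. For the first, write $e=\sum_j\sum_Ie_I\chi_{I+hj}$. For fixed $j$ the cubes $I+hj$ do not overlap. So by \eqref{amalgam} the inner sum has norm at most $CL^{d/p}h^{\kappa+d/p}(1+|j|)^{-\nu}$. Since $\nu\min(1,p)>d$, we can sum over $j$.
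\end{proof}

\begin{proof}[Proof of the proposition]
The value $g(x)$ is a convex combination of the $u_{Q'}(x)$ with $x\in\supp\theta_{Q'}$. For $x\in Q$, all these cubes $Q'$ are neighbors of $Q$. This gives the bound for $F-g$.

Fix $x\in Q$, and let $Q''$ be one of these cubes. Then
\[
Tg(x)=\sum_{Q'}T\big(\theta_{Q'}(u_{Q'}-u_{Q''})\big)(x).
\]
By \eqref{inside}, each $u_{Q'}-u_{Q''}$ is a solution in $B(x,t(x)/4)$, with $L_p$-norm at most $C\te_Q$ there. Leibniz's rule and \eqref{interior} yield
\[
|Tg(x)|\le C\ell(Q)^{-\kappa-d/p}\te_Q.
\]
By \eqref{rep}, $g=\sum_{Q\in\cA}\phi*(\chi_QTg)$. It remains to apply Lemma \ref{quad} to each term.
\end{proof}

\section{Approximation with prescribed centers}\label{linear}

In this section $1\le p\le\infty$, and $\Xi$ is fixed. We keep assumption A1 of \cite{DR}, which can be put as follows.

\medskip\noindent
{\bf B3:} {\it $\Xi$ is locally finite and $\dist(\cdot,\Xi)$ is bounded.}

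\medskip
For a constant $\Lambda>1$, define the density function
\begin{equation}\label{density}
t(x):=\sup_{y\in\Rd}\big(\Lambda\dist(y,\Xi)-|x-y|\big).
\end{equation}
This is the least $1$-Lipschitz majorant of $\Lambda\dist(\cdot,\Xi)$. It is positive and bounded. A ball of radius $r$ that is free of centers affects $t$ only within distance $\Lambda r$ of its midpoint. Let $\cW$ be the associated family of cubes. Let $S_\Xi(\phi)_p$ be the closure of $S_\Xi(\phi)$ under $L_p$-convergence on compact sets.

\begin{theorem}\label{lin}
Assume {\bf B1--B3}. There are $\Lambda$ and $C$, depending only on $\phi$ and $p$, such that for every $0\le s\le\kappa$ and $f\in L_p(\Rd)$ some $S\in S_\Xi(\phi)_p$ satisfies
\begin{equation}\label{linbound}
\|t^{-s}(f-S)\|_{L_p(\Rd)}\le C\big\|\big(\ell(Q)^{-s}E(f,Q^*)\big)_{Q\in\cW}\big\|_{\ell_p}.
\end{equation}
In particular, for $s=\kappa$ the left side is at most $C\|Tf\|_{L_p(\Rd)}$.
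\end{theorem}

\begin{proof}
Let $\cE$ be the $\ell_p$-norm in \eqref{linbound}, which we may assume finite. For an integer $L$ to be chosen, put $\Lambda:=42\sqrt d\,L/\gamma_0$. Then \eqref{dense} holds for every $Q\in\cW$, by \eqref{whitney}.

Fix a closed ball $\Omega$ and $\delta>0$. With $t_0:=\min_\Omega t$ and $t_1:=\sup t$, let
\[
w(x):=\max(t(x),t_0)^{-s}\big(1+\dist(x,\Omega)/t_1\big)^{-1},\qquad \|\e\|_w:=\|(w(x_Q)\e_Q)_Q\|_{\ell_p}.
\]
Then $w\le t^{-s}$, with equality on $\Omega$, and $w$ varies by a factor of at most $2\cdot3^\kappa$ on each $Q^*$. Hence $\|\te\|_w\le C\|\e\|_w$.

The function $f$ has a local model with $\|\e\|_w\le\cE+\delta$. Indeed, take $u_Q=0$ when $|x_Q|$ is large, and take nearly best solutions for the finitely many other cubes. The distant cubes contribute arbitrarily little, because $w\to0$ at infinity and the balls $Q^*$ have bounded overlap.

Now let $F\in L_p$ have any local model with $\|\e\|_w<\infty$. Proposition \ref{onestep} gives
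\begin{equation}\label{split}
F=(F-g)+S+F',\qquad F':=\sum_{Q\in\cA}e_Q,
\end{equation}
with $\|w(F-g)\|_{L_p}\le C\|\e\|_w$. Define $u'_Q$ as the sum of those $e_{Q'}$ for which $Q'\cap Q^*=\emptyset$. This is a solution in $Q^*$, and it equals the potential $F'$ for distant $Q$. So $(u_Q')$ is a local model. The difference $F'-u'_Q$ involves only neighbors of $Q$. By \eqref{e1}, the errors $\e'_Q:=\|F'-u'_Q\|_{L_p(Q^*)}$ therefore satisfy
\[
\|\e'\|_w\le CL^{-\kappa}\|\e\|_w.
\]
Here $C$ does not depend on $L$. We fix $L$ so that $CL^{-\kappa}\le1/2$.

We also have $\|F'\|_{L_p(\Omega)}\le C_1\|\e\|_w$, where $C_1$ may depend on $\Omega$ and $\Xi$, but not on $F$ or $\cA$. For the finitely many cubes near $\Omega$, this follows from \eqref{e1}. For the others, $\te_Q\le C_1|x_Q|\,\|\e\|_w$. Since $\nu-d/p>d$ and $\ell(Q)\le t_1$, \eqref{e2} bounds their total on $\Omega$ by $C_1\|\e\|_w\sum|Q|\,|x_Q|^{1-\nu}$, and this series converges.

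Start with $F_0:=f$ and repeat \eqref{split}, with $F_{j+1}:=F_j'$. Then
\begin{equation}\label{tele}
f-\sum_{j<J}S_j=\sum_{j<J}(F_j-g_j)+F_J.
\end{equation}
The terms $F_j-g_j$ have weighted norms at most $C2^{-j}(\cE+\delta)$, and $F_J\to0$ in $L_p(\Omega)$. So some $S\in S_\Xi(\phi)$ satisfies $\|t^{-s}(f-S)\|_{L_p(\Omega)}\le C(\cE+\delta)$.

Let $S^{(k)}$ be such a function for $\Omega=\overline{B(0,k)}$ and $\delta=1/k$. This sequence is bounded in $L_p$ on each ball. Applying $TS^{(k)}$ to a test function concentrated near $\xi$ shows that the coefficients of each fixed $\phi(\cdot-\xi)$ are bounded. On any ball, subtracting the finitely many shifts centered there leaves a bounded sequence of solutions. By \eqref{interior}, a subsequence of $(S^{(k)})$ converges in $L_p$ on all compact sets, and its limit satisfies \eqref{linbound}. The last assertion follows from \eqref{ball} and bounded overlap.
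\end{proof}

The bounds in \cite[Theorems 3.1 and 5.3]{DR} use the density
\[
H(x)=\sup_yh(y)\big(1+|x-y|/h(y)\big)^{-r},
\]
where $r$ is finite and $h\ge\dist(\cdot,\Xi)$. Only points with $|x-y|<\Lambda h(y)$ matter in \eqref{density}, so $t\le\Lambda(1+\Lambda)^rH$. The gain can be arbitrarily large. With $O(\log(1/\delta))$ centers in the unit ball, one can arrange that $\Lambda\dist(y,\Xi)\le\min(|y|,1)+\delta$ for all $y$. For $p=\infty$ the theorem then gives
\[
|f(x)-S(x)|\le C(|x|+\delta)^\kappa\|Tf\|_{L_\infty}.
\]
If the spacing near the unit sphere is comparable to $1/\Lambda$, then $H$ stays bounded away from zero on the unit ball as $\delta\to0$.

\section{Nonlinear approximation}\label{nonlinear}

We return to the range $0<p\le\infty$. Let $L_p^\circ$ be $L_p(\Rd)$ if $p<\infty$, and the space of continuous functions tending to zero at infinity if $p=\infty$. For $f\in L_p^\circ$, put
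\[
\sigma_N(f)_p:=\inf\{\|f-S\|_{L_p(\Rd)}:\ S\in S_\Xi(\phi),\ \#\Xi\le N\}.
\]
A {\it shell} of radius $\rho$ is a ball $B(a,\rho)$ or a set $\{x:r<|x-a|<\rho\}$ with $0<r\le\rho/2$. Define
\[
\omega_N(f):=\sup\Big\{\min_{1\le i\le N}E(f,R_i):\ R_1,\dots,R_N\text{ are disjoint shells}\Big\}.
\]

\begin{theorem}\label{main}
Let $0<p\le\infty$, and assume {\bf B1--B2}. There are $c,C>0$, depending only on $\phi$ and $p$, such that for all $f\in L_p^\circ$ and $N\ge1$,
\[
N^{1/p}\omega_{2N}(f)\le\sigma_N(f)_p\le CN^{1/p}\omega_{\lceil cN\rceil}(f).
\]
\end{theorem}

Two geometric lemmas are needed. The first is the usual greedy argument for piercing fat sets. It uses the following property of a shell $R$ of radius $\rho$:
\begin{equation}\label{fat}
R\cap B(x,h)\text{ contains a ball of radius $h/4$ whenever $x\in R$, $0<h\le\rho$.}
\end{equation}
To see this, take a ball of radius $\rho/4$ that contains $x$ and lies in $R$, and shrink it toward $x$ by the factor $h/\rho$.

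\begin{lemma}\label{pierce}
If $f\in L_p^\circ$ and $\delta>\omega_N(f)$, then some set of at most $CN$ points meets every shell $R$ with $E(f,R)>\delta$.
\end{lemma}

\begin{proof}
Call these shells bad. Their radii are bounded away from zero. Indeed, on small sets $f$ is uniformly close to $0$ if $p<\infty$, and to a constant if $p=\infty$.

Choose a bad shell $R_1$, with center $a_1$, whose radius $\rho_1$ is at most twice the infimum of these radii. Mark the points of a grid of spacing $\rho_1/(8\sqrt d)$ that lie in $B(a_1,2\rho_1)$. By \eqref{fat} with $h=\rho_1/2$, every bad shell that meets $R_1$ contains a marked point. Discard all such shells and repeat. The chosen shells are disjoint and bad, so the process stops after fewer than $N$ steps.
\end{proof}

The second lemma groups the infinitely many cubes associated with $n$ points into $O(n)$ classes. The counting in its proof is akin to that for well-separated pair decompositions \cite{CK}.

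\begin{lemma}\label{cover}
Let $X$ consist of $n\ge2$ points, and let $\cW$ be associated with $t:=\dist(\cdot,X)$. There are a family $\cU$ of open sets, a family $\cA\subset\cW$, and a map $Q\mapsto U(Q)$ from $\cW$ to $\cU$ with $Q^*\subset U(Q)$, such that:
\begin{enumerate}
\item[\rm(i)] $\#\cU+\#\cA\le Cn$.
\item[\rm(ii)] Each $U\in\cU$ meets at most $C$ cubes of $\cA$.
\item[\rm(iii)] One member of $\cU$ is $U_\infty:=\{t>4\diam X\}$. Every other member is a subset of a shell that misses $X$, or a ball $B(a,\rho)$ with $a\in X$ and $\rho\le\dist(a,X\setminus\{a\})$.
\item[\rm(iv)] Let $u_U$ be a solution in $U$ for each $U\in\cU$, with $u_{U_\infty}$ the restriction of a potential. Then $(u_{U(Q)})_Q$ is a local model, and its glued function satisfies $Tg=0$ outside the cubes of $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonempty $K\subset X$, put $r_K:=\diam K$ and $\rho_K:=\dist(K,X\setminus K)$, with $\rho_X:=\infty$. For $\lambda\ge4$, let
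\[
V_K(\lambda):=\{x:\ \lambda r_K<\dist(x,K)<\rho_K/\lambda\},\qquad Y_\lambda:=\Rd\setminus\bigcup_KV_K(\lambda).
\]
If $K$ is a single point we omit the left inequality, so that $V_K(\lambda)$ is a ball. The sets $Y_\lambda$ are compact, miss $X$, and increase with $\lambda$.

On $V_K(\lambda)$ we have $t=\dist(\cdot,K)$. If $x\in V_K(\lambda)\setminus X$, then $K=X\cap B(x,2t(x))$. Hence the sets $V_K(\lambda)$ with fixed $\lambda$ are disjoint. It also follows directly from the definition that
\begin{equation}\label{stable}
x\in V_K(2\lambda),\quad |x'-x|\le t(x)/2\quad\Longrightarrow\quad x'\in V_K(\lambda).
\end{equation}

We claim that
\begin{equation}\label{count}
\int_{Y_\lambda}t(x)^{-d}\,dx\le C_\lambda n.
\end{equation}
Enumerate $X$ so that each $x_k$ is a point farthest from $\{x_1,\dots,x_{k-1}\}$, and call this distance $s_k$. Then $\infty=:s_1\ge s_2\ge\cdots$. For any $\gamma>0$, every point of $X$ is within $\gamma$ of some $x_k$ with $s_k>\gamma$.

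Let $x\in Y_\lambda$, write $t=t(x)$, and let $y\in X$ be nearest to $x$. There is $z\in X$ with $t/(3\lambda)\le|z-y|\le2\lambda t$. Otherwise $K:=X\cap B(y,t/(3\lambda))$ would satisfy $\lambda r_K<t<\rho_K/\lambda$, and $x$ would lie in $V_K(\lambda)$. Take $\gamma:=t/(9\lambda)$. Then $y$ and $z$ are within $\gamma$ of two distinct points whose numbers $s_k$ exceed $\gamma$. If $x_k$ is the later of the two, then
\[
\frac t{9\lambda}<s_k\le3\lambda t,\qquad |x-x_k|\le3\lambda t<27\lambda^2s_k.
\]
So on $Y_\lambda$ the function $t^{-d}$ is at most $\sum_{k\ge2}(3\lambda/s_k)^d\chi_{B(x_k,27\lambda^2s_k)}$. This proves \eqref{count}.

Let $\cA$ consist of the cubes of $\cW$ that meet $Y_{16}$. By \eqref{stable} they lie in $Y_{32}$, so $\#\cA\le Cn$ by \eqref{count} and \eqref{whitney}. If $x_Q\in V_K(8)$, put $U(Q):=V_K(4)$, which contains $Q^*$ by \eqref{stable}. Otherwise $Q\in\cA$, and we put $U(Q):=Q^*$. Let $\cU$ consist of these balls $Q^*$ and all nonempty sets $V_K(4)$.

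(i) If $V_K(4)\ne\emptyset$, then $\rho_K>16r_K$. Two such sets $K,K'$ are nested or disjoint, since otherwise $r_K\ge\rho_{K'}>r_{K'}\ge\rho_K$. Hence there are fewer than $2n$ of them.

(ii) This is clear for $U=Q^*$. Suppose that $Q\in\cA$ meets $V_K(4)$ at $x$. Since $x\notin V_K(32)$, the number $t(x)=\dist(x,K)$ lies in $(4r_K,32r_K]$ or in $[\rho_K/32,\rho_K/4)$. Let $h$ be $r_K$ or $\rho_K$ accordingly. Then $\ell(Q)$ is comparable to $h$, and $Q$ lies within $Ch$ of a fixed point of $K$. There are at most $C$ such cubes.

(iii) We have $V_X(4)=U_\infty$, and single points $K$ give balls of the stated kind. For any other $K$, and $a\in K$, the set $V_K(4)$ lies in the shell $\{r_K<|x-a|<\rho_K\}$, which misses $X$. The balls $Q^*$ are themselves shells that miss $X$.

(iv) If $|x_Q|$ is large, then $U(Q)=U_\infty$. If $x_Q$ is near $a\in X$, then $U(Q)=V_{\{a\}}(4)$. So we have a local model. If $x\in V_K(16)\cap\supp\theta_Q$, then $x_Q\in V_K(8)$ by \eqref{inside} and \eqref{stable}. Thus $g=u_{V_K(4)}$ on the open set $V_K(16)$, and $Tg=0$ outside $Y_{16}$.
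\end{proof}

\begin{proof}[Proof of the theorem]
Suppose that $S$ uses at most $N$ centers, and take any $2N$ disjoint shells $R_i$. At least $N$ of them contain no center, and $S$ is a solution in each of those. Hence $\|f-S\|_{L_p}\ge N^{1/p}\min_iE(f,R_i)$, which is the lower bound.

For the upper bound, we first prove that
\begin{equation}\label{upper}
\sigma_{C_0m}(f)_p\le Cm^{1/p}\omega_m(f),\qquad m\ge1,
\end{equation}
for some integer $C_0$. Let $\delta>\omega_m(f)$, and let $X_0$ be the set given by Lemma \ref{pierce} for $m$ and $\delta$. Choose $\rho>0$ such that $E(f,B)\le\delta$ for all balls $B$ of radius at most $\rho$. Choose $z\in\Rd$ such that the $L_p$-norm of $f$ outside $B(0,|z|)$ is at most $\delta$. Let $X$ be the union of $X_0\cup\{0,z\}$ and a translate of that set by a vector of length $\rho$. Then $n:=\#X\le Cm$. Apply Lemma \ref{cover} to $X$.

Call $F\in L_p$ {\it $\e$-flat} if each $U\in\cU$ carries a solution $u_U$ with $\|F-u_U\|_{L_p(U)}\le\e$, where $u_{U_\infty}$ is the restriction of a potential. The function $f$ is $2\delta$-flat, by (iii). Indeed, the shells there miss $X_0$, the balls have radius at most $\rho$, and on $U_\infty$ we can take $u=0$.

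For an integer $L$ to be chosen, let $\Xi$ be a union of grids, one in each $Q\in\cA$, that satisfies \eqref{dense} and has $\#\Xi\le CL^dn$. This set will stay fixed.

Let $F$ be $\e$-flat. By (iv), Proposition \ref{onestep} applies to $(u_{U(Q)})_Q$, with all $\te_Q\le\e$, and gives the decomposition \eqref{split} with $S\in S_\Xi(\phi)$. For $x\notin X$, the value $g(x)$ is a convex combination of values $u_U(x)$ with $x\in U$. Therefore $|F-g|\le\max_U|F-u_U|\chi_U$ almost everywhere, and (i) gives
\[
\|F-g\|_{L_p(\Rd)}\le Cn^{1/p}\e.
\]
For $U\in\cU$, let $u'_U$ be the sum of those $e_Q$ for which $Q\cap U=\emptyset$. This is a potential and a solution in $U$. By (ii), $F'-u'_U$ is a sum of at most $C$ of the $e_Q$. By \eqref{e1}, its norm is at most $CL^{-\kappa}\e$. We fix $L$, depending only on $\phi$ and $p$, so that $CL^{-\kappa}\le1/2$. Then $F'$ is $\e/2$-flat. Moreover $\|F'\|_{L_p(\Rd)}\le C(n)\e$, again by \eqref{e1}.

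Starting from $F_0:=f$, we arrive at \eqref{tele} with every $S_j$ in the same space $S_\Xi(\phi)$. Here $\|F_j-g_j\|_{L_p}\le C2^{-j}n^{1/p}\delta$ and $\|F_J\|_{L_p}\to0$. Since $\|\cdot\|_{L_p}^{\min(1,p)}$ is subadditive, the distance from $f$ to $S_\Xi(\phi)$ is at most $Cn^{1/p}\delta$. Letting $\delta\downarrow\omega_m(f)$ proves \eqref{upper}.

Put $c:=1/(2C_0)$. If $N\ge2C_0$, then $m:=\lceil cN\rceil$ satisfies $C_0m\le N$, and \eqref{upper} gives the theorem. For smaller $N$, it suffices to show that $\|f\|_{L_p}\le2\omega_1(f)$. Let $\delta>\omega_1(f)$, and choose solutions $u_k$ with $\|f-u_k\|_{L_p(B(0,k))}\le\delta$. Their norms on $B(0,k)$ are bounded. If $p<\infty$, \eqref{interior} shows that $u_k\to0$ locally uniformly, so $\|f\|_{L_p}\le\delta$. If $p=\infty$, it shows that $\nabla u_k\to0$ locally uniformly. Then $|f(x)-f(y)|\le2\delta$ for all $x,y$, and we let $y\to\infty$.
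\end{proof}

Since $\omega_N(f)$ is nonincreasing in $N$, the theorem identifies all the approximation classes. There is no upper restriction on $s$.

\begin{cor}\label{classes}
Let $f\in L_p^\circ$, $s>0$, $1/\tau=1/p+s/d$ and $0<r\le\infty$. Then
\[
\big(N^{s/d-1/r}\sigma_N(f)_p\big)_N\in\ell_r\quad\Longleftrightarrow\quad\big(N^{1/\tau-1/r}\omega_N(f)\big)_N\in\ell_r.
\]
In particular, $\sigma_N(f)_p=O(N^{-s/d})$ if and only if there is a constant $A$ such that, for every $\delta>0$, any family of disjoint shells with $E(f,R)>\delta$ has at most $A\delta^{-\tau}$ members.
\end{cor}

\section{Approximation of functions in smoothness spaces}\label{smooth}

In this section $1\le p\le\infty$, and constants may also depend on $s$, $\tau$ and $q$. Let $\eta$ be a Schwartz function whose Fourier transform equals $1$ on $B(0,5/4)$ and vanishes outside $B(0,3/2)$. For $f\in L_p$ and $j\in\mathbb Z$, put $P_jf:=2^{jd}\eta(2^j\cdot)*f$ and $\Delta_j:=P_j-P_{j-1}$, and let
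\[
|f|_{F^s_{\tau,q}}:=\big\|\,\|(2^{js}\Delta_jf)_j\|_{\ell_q}\big\|_{L_\tau},\qquad \|f\|_{F^s_{\tau,q}}:=\|f\|_{L_\tau}+|f|_{F^s_{\tau,q}}.
\]
This seminorm is equivalent to the wavelet seminorm used in \cite{DR}, and it decreases as $q$ increases. We shall control local errors by the maximal function
\[
G(x):=\sup_j\ \sup_{|y-x|\le2^{1-j}}\Big(2^{js}|\Delta_jf(y)|+2^{j(s-\kappa)}|TP_jf(y)|\Big).
\]

\begin{lemma}\label{maximal}
Let $f\in L_p$. If $0<s<\kappa$ and $0<\tau\le\infty$, then $\|G\|_{L_\tau}\le C|f|_{F^s_{\tau,\infty}}$. If $s=\kappa$ and $0<\tau\le1$, then $\|G\|_{L_\tau}\le C|f|_{F^\kappa_{\tau,2}}$.
\end{lemma}

\begin{proof}
Let $\Phi:=\sup_j2^{js}|\Delta_jf|$. Fix $0<r<\tau$, and put $\Phi_r:=(\mathcal M\Phi^r)^{1/r}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $\|\Phi_r\|_{L_\tau}\le C|f|_{F^s_{\tau,\infty}}$. Peetre's inequality for band-limited functions \cite[\S\S1.3--1.4]{Tr} gives
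\[
|D^\beta\Delta_if(y)|\le C_\beta2^{i(|\beta|-s)}\Phi_r(x),\qquad|y-x|\le2^{1-i}.
\]
This bounds the first term in $G$ by $C\Phi_r$. Since $TP_if\to0$ uniformly as $i\to-\infty$, we have $TP_jf=\sum_{i\le j}T\Delta_if$. If $s<\kappa$, summing a geometric series bounds the second term by $C\Phi_r$ too.

Let $s=\kappa$. We use two classical facts \cite[\S5.2]{Tr}: $|Tf|_{F^0_{\tau,2}}\le C|f|_{F^\kappa_{\tau,2}}$, and the homogeneous space $F^0_{\tau,2}$ is the real Hardy space $H_\tau$ modulo polynomials. Thus $Tf=v+\Pi$, where $\Pi$ is a polynomial and $\|v\|_{H_\tau}\le C|f|_{F^\kappa_{\tau,2}}$. Both $P_iTf$ and $P_iv$ tend to $0$ uniformly as $i\to-\infty$, while $P_i\Pi=\Pi$. So $\Pi=0$. The second term in $G$ is then at most a nontangential maximal function of $v$, whose $L_\tau$-norm is at most $C\|v\|_{H_\tau}$ \cite[Ch.~III, \S1]{St2}.
\end{proof}

Let $R$ be a shell of radius $\rho$, let $B$ be its outer ball, and choose $J$ with $2^{-J-1}<\rho\le2^{-J}$. We have $f=P_Jf+\sum_{j>J}\Delta_jf$ almost everywhere, and $\sup_B|TP_Jf|\le C\rho^{s-\kappa}\inf_BG$. Applying \eqref{ball} to $P_Jf$ gives
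\begin{equation}\label{local}
E(f,R)\le C\rho^{s+d/p}\inf_RG+\Big\|\sum_{j>J}|\Delta_jf|\Big\|_{L_p(R)}.
\end{equation}
Since $|\Delta_jf|\le2^{-js}G$, both terms are at most $C\rho^s\|G\|_{L_p(R)}$. Theorem \ref{lin} and Lemma \ref{maximal} now yield the following strengthening of \cite[Theorem 5.3]{DR}.

\begin{cor}
Assume {\bf B1--B3}, and let $t$ be as in Theorem \ref{lin}. If $0<s<\kappa$ and $f\in L_p$, then some $S\in S_\Xi(\phi)_p$ satisfies $\|t^{-s}(f-S)\|_{L_p(\Rd)}\le C|f|_{F^s_{p,\infty}}$.
\end{cor}

We turn to the exact range of validity of \eqref{old}. For $p=\infty$ we must assume $s\ge d$, since otherwise $F^s_{d/s,q}$ contains unbounded functions.

\begin{theorem}\label{sharp}
Assume {\bf B1--B2}. Let $1\le p\le\infty$, $s>0$, $0<q\le\infty$ and $1/\tau=1/p+s/d$, with $s\ge d$ if $p=\infty$. If $s<\kappa$, or if $s=\kappa$ and $q\le2$, then
\[
\sigma_N(f)_p\le CN^{-s/d}|f|_{F^s_{\tau,q}},\qquad f\in L_p^\circ,\ N\ge1.
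\]
In all other cases \eqref{old} fails, even for Schwartz functions.
\end{theorem}

For the negative part we use a saturation estimate.

\begin{lemma}\label{sat}
If $f\in L_p^\circ\cap C^\kappa(\Rd)$ and $1/\tau=1/p+\kappa/d$, then
\[
\liminf_{N\to\infty}N^{\kappa/d}\sigma_N(f)_p\ge c\|Tf\|_{L_\tau(\Rd)}.
\]
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $0<A<\int|Tf|^\tau$. Choose finitely many non-overlapping cubes $I_i$ and numbers $\lambda_i>0$ with $|Tf|\ge\lambda_i$ on $I_i$ and $\sum\lambda_i^\tau|I_i|\ge A$. For small $\delta$, the cube $I_i$ contains at least $|I_i|(4\rho_i)^{-d}$ disjoint balls of radius $\rho_i:=(\delta/\lambda_i)^{\tau/d}$. By \eqref{ball} and the uniform continuity of $Tf$ on $I_i$, each has local error at least $c\lambda_i\rho_i^{d/\tau}=c\delta$. Altogether there are at least $4^{-d}A\delta^{-\tau}$ balls. Setting this number equal to $2N$ gives $\omega_{2N}(f)\ge c(A/N)^{1/\tau}$ for large $N$. Now apply the lower bound in Theorem \ref{main}.
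\end{proof}

\begin{proof}[Proof of the theorem]
For the positive part, we show that every shell satisfies
\begin{equation}\label{additive}
E(f,R)\le CA,\qquad A:=\|G\|_{L_\tau(R)}.
\end{equation}
The first term in \eqref{local} is at most $CA$, because $s+d/p=d/\tau$ and $|R|\ge c\rho^d$. For the second we use Hedberg's argument \cite{He}. Let $G^*$ be the decreasing rearrangement of $G\chi_R$. If $x\in R$ and $j>J$, then $G\ge2^{js}|\Delta_jf(x)|$ on $R\cap B(x,2^{-j})$. By \eqref{fat}, this set has measure greater than $c2^{-jd}$. Hence
\[
|\Delta_jf(x)|\le2^{-js}G^*(c2^{-jd})\le C2^{jd/p}A.
\]
If $p<\infty$, it follows that
\[
\sum_{j>J}|\Delta_jf(x)|\le C\sum_j\min\big(2^{jd/p}A,\ 2^{-js}G(x)\big)\le CA^{1-\tau/p}G(x)^{\tau/p},
\]
and the right side has norm $CA$ in $L_p(R)$. If $p=\infty$, then $\tau=d/s\le1$, so
\[
\Big(\sum_{j>J}|\Delta_jf(x)|\Big)^\tau\le\sum_j2^{-jd}G^*(c2^{-jd})^\tau\le CA^\tau.
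\]
This proves \eqref{additive}.

Among any $N$ disjoint shells, one has $A^\tau\le N^{-1}\|G\|_{L_\tau}^\tau$. Thus $\omega_N(f)\le CN^{-1/\tau}\|G\|_{L_\tau}$. The stated estimate follows from Theorem \ref{main} and Lemma \ref{maximal}. Note that $\tau\le1$ when $s=\kappa$, by {\bf B2}.

For the negative part, take a Schwartz function $\psi$ with spectrum in $B(0,1/2)$ and $|\psi|\ge1$ on $[0,2\pi]^d$. Put
\[
f_m(x):=\psi(x)\sum_{j=1}^m2^{-j\kappa}e^{i2^jx_1}.
\]
Then $\Delta_jf_m$ is the $j$-th term of this sum for $1\le j\le m$, and is zero otherwise. If $s>\kappa$, then $f_1$ has finite norm and $Tf_1\ne0$, so Lemma \ref{sat} contradicts \eqref{old}.

Let $s=\kappa$. Then $\|f_m\|_{F^\kappa_{\tau,q}}\le Cm^{1/q}$. By Leibniz's rule,
\[
Tf_m(x)=\gamma\psi(x)v_m(x_1)+O(1),\qquad v_m(y):=\sum_{j=1}^me^{i2^jy},
\]
uniformly in $x$ and $m$, where $\gamma\ne0$ by ellipticity. The mean of $|v_m|^2$ over $[0,2\pi]$ is $m$, and that of $|v_m|^4$ is at most $2m^2$. H\"older's inequality gives $\|v_m\|_{L_\tau(0,2\pi)}\ge c\sqrt m$. Hence $\|Tf_m\|_{L_\tau}\ge c\sqrt m$ for large $m$. By Lemma \ref{sat}, \eqref{old} would imply $\sqrt m\le Cm^{1/q}$, which is false for $q>2$.
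\end{proof}

We close by comparing these results with wavelet approximation. The choice $q=\tau$ in Theorem \ref{sharp} gives the Besov space $B^s_\tau(L_\tau)$ of \cite{DJP}. This choice is admissible for all $0<s\le\kappa$ and $1\le p<\infty$, because $\tau\le1$ at $s=\kappa$. So the question at the end of \cite{DR} has an affirmative answer, and the index $q=(1+s/d)^{-1}$ is never optimal. Below saturation the index $q$ plays no role. At saturation the largest admissible space of the scale is the one defined by the condition $Tf\in H_\tau$, and the full class of functions with that rate is given by Corollary \ref{classes}.

\end{document}
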